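# Large fork–join queues: the mean delay up to a constant, the limit law, and the independence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs are split into $k$ tasks, which are sent to $k$ of $n$ parallel queues. For light-tailed task sizes we determine the mean job delay up to a bounded error, uniformly in $k\le n$. For the classical fork–join queue, $k=n$, it equals
$$\gamma^{-1}\log n+c\,(\log n)^{1/3}-(2\gamma)^{-1}\log\log n+O(1),$$
with explicit $\gamma$ and $c$. We also find the limit law of the delay in every regime with $k\to\infty$. Treating the task delays as independent is asymptotically correct if and only if $k=o(n/\log n)$. The "if" part holds for every task-size distribution and was previously known for $k=o(n^{1/4})$.

## 1. Model and results

There are $n$ first-come-first-served servers. Each job sends one task to each of $k$ servers, chosen uniformly without replacement, where $2\le k\le n$. Task sizes are i.i.d. copies of $S\ge0$. Each server receives tasks at rate $\lambda$, and $0<\rho=\lambda\,\mathbb ES<1$. Put
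$$p=k/n,\qquad L=\log k,\qquad h=p/\lambda .$$
Job interarrival times are $hA_j$, where the $A_j\ge0$ are i.i.d. with mean $1$ and variance $\nu^2$. Poisson arrivals have $\nu=1$.

Number the jobs backwards from a tagged job $0$ that uses servers $1,\dots,k$. Let $B_{ij}$ indicate that job $j$ visits server $i$. By Lindley's recursion, the steady-state job delay is
$$T=\max_{i\le k}T_i,\qquad T_i=S_{i0}+W_i,\qquad W_i=\sup_{m\ge0}\sum_{j=1}^m(B_{ij}S_{ij}-hA_j).$$
Let $\widehat T$ be the maximum of $k$ independent copies of $T_1$.

### Earlier results

For $k=n$, exact solutions are known only for two servers [4, 13]. Nelson and Tantawi [13] and Baccelli, Makowski and Shwartz [2] showed that $\mathbb ET=\Theta(\log n)$.

Schol, Vlasiou and Zwart [14] found the first-order behaviour of the longest queue in a nearly deterministic model, and asked for finer asymptotics. Gaussian fluctuations of order $\sqrt{\log n}$ were then proved for Brownian queues by Meijer et al. [11], who also proposed an approximation combining the Gumbel and normal laws. Ji and Peng [7] studied other Gaussian inputs. For general task sizes, the sharpest result I know is that of [15]: $(\max_iW_i-\gamma^{-1}\log n)/\sqrt{\log n}$ is asymptotically normal with mean zero.

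For $k<n$, Wang, Harchol-Balter, Jiang, Scheller-Wolf and Srikant [16] assumed Poisson arrivals and $\mathbb ES^2<\infty$. They proved that $T\le_{st}\widehat T$. For $k=o(n^{1/4})$ they proved that $W_1,\dots,W_k$ are asymptotically independent in total variation, so that $T$ and $\widehat T$ have asymptotically the same law. They raised the question of whether this range can be enlarged.

### New results

Let $M(\theta)=\mathbb Ee^{\theta S}$. Theorems 1 and 2 use two assumptions. The first is the Cramér condition of [15].

* **(C)** There is $\gamma_1>0$ with $M(\gamma_1)=e^{\gamma_1/\lambda}$, and $M$ is finite near $\gamma_1$.
* **(A)** Either arrivals are Poisson and $k\le n$ is arbitrary, or $A_1$ has an exponential moment, $\nu>0$ and $p\ge L^{-2}$.

The second case of (A) includes the classical queue with renewal arrivals. Define
$$K_p(\theta)=\frac\lambda p\log\bigl(1+p(M(\theta)-1)\bigr)-\theta,\qquad K_0(\theta)=\lambda(M(\theta)-1)-\theta .$$
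Each $K_p$ is strictly convex, with $K_p'(0)=\rho-1<0$ and $K_p(\gamma_1)\ge K_1(\gamma_1)=0$. It therefore has a unique positive root $\gamma_p\le\gamma_1$. Put
$$v_p=K_p'(\gamma_p),\qquad s_p^2=K_p''(\gamma_p),\qquad \kappa=(1-\rho)M(\gamma_0)/v_0 .$$
The functions $\gamma_p,v_p,s_p$ are smooth and positive on $[0,1]$. Finally, for a standard two-sided Brownian motion $\mathcal B$, let
$$\mathfrak m=\mathbb E\max_{t\in\mathbb R}\bigl(\mathcal B(t)-t^2/2\bigr)=0.99619\ldots$$
This constant is evaluated in [3, 6].

**Theorem 1 (the mean).** *Under (C) and (A),*
$$\mathbb ET=\frac L{\gamma_p}+\frac{\mathfrak m}{v_p}\Bigl(\frac{\nu^4s_p^2}{\lambda^2}\,p^2L\Bigr)^{1/3}-\frac{\log(1+p^2L)}{2\gamma_p}+O(1).$$
*The error is bounded by a constant depending only on $\lambda$ and the laws of $S$ and $A_1$.*

For example, take the classical M/M/1 fork–join queue with service rate $\mu$. Let $\gamma>0$ solve $\mu/(\mu-\gamma)=e^{\gamma/\lambda}$. Then
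$$\mathbb ET=\frac{\log n}{\gamma}+\frac{\mathfrak m}{\lambda+\gamma-\mu}\Bigl(\frac{\mu-\gamma}{\lambda}\log n\Bigr)^{1/3}-\frac{\log\log n}{2\gamma}+O(1).$$

Let $\Gamma$ be standard Gumbel and $\mathcal N$ an independent standard normal variable.

**Theorem 2 (the law).** *Assume (C) and (A), and put $\sigma^2=\gamma_p\nu^2pL/(\lambda v_p)$. As $k\to\infty$, uniformly in $n$,*
$$\sup_x\bigl|\mathbb P(\gamma_pT-\log(\kappa k)\le x)-\mathbb P(\Gamma+\sigma\mathcal N\le x)\bigr|\to0 .$$

**Theorem 3 (a bound for all task-size laws).** *Assume only Poisson arrivals and $\rho<1$. Choose $d>0$ with $\mathbb P(S\ge d)>0$, and put $U=2e^{\lambda d}/\bigl((\lambda d)^2\,\mathbb P(S\ge d)\bigr)$. For all $x$ and all $2\le k\le n$,*
$$0\le\mathbb P(T\le x)-\mathbb P(\widehat T\le x)\le4U^2\,\frac{k\log k}{n}.$$

Theorem 3 allows infinite variance, and its constant stays bounded as $\lambda\uparrow1/\mathbb ES$.

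**Corollary 4 (the threshold).** *Assume Poisson arrivals and (C), and let $n\to\infty$. Then*
$$\sup_x|\mathbb P(T\le x)-\mathbb P(\widehat T\le x)|\to0\iff k=o(n/\log n).$$
*If $k\log k/n\to c\in(0,\infty)$, then*
$$\gamma_0T-\log(\kappa k)\Rightarrow\Gamma+\sigma_c\mathcal N-\sigma_c^2/2,\qquad\sigma_c^2=c\gamma_0/(\lambda v_0).$$
*For exponential tasks, $\kappa=1$ and $\sigma_c^2=c$ at every load.*

Independence of the whole workload vector has a different threshold.

**Proposition 5.** *Assume Poisson arrivals and $\mathbb ES^2<\infty$. The total variation distance between the law of $(W_1,\dots,W_k)$ and the product of its marginals is at most $Ck^3/n$. If $S$ has a positive atom, the distance is at least $c\min(1,k^3/n)$.*

So, over the class of task-size laws considered in [16], the optimal conditions are $k=o(n^{1/3})$ for the workloads and $k=o(n/\log n)$ for the job delay.

Cube-root corrections for a random walk whose mean path has a maximum go back to Daniels, Barbour, Skyrme and Groeneboom; see [3, 5, 6]. Gumbel–normal convolutions also arise for strongly dependent Gaussian sequences [12].

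**Conventions.** Positive constants $c,C$ never depend on $k$ or $n$. The *Bernoulli model* is defined by the same formula for $T$, but with all $B_{ij}$ i.i.d. Bernoulli$(p)$. The joint law of the arrival times and the input to any one server is the same in both models.

## 2. Proofs of Theorem 3 and Proposition 5

Arrivals are Poisson in this section, so each server is an M/G/1 queue. Put $g(y)=\mathbb P(W_1>y)>0$ and $\varphi(y)=\mathbb P(T_1>y)=\mathbb Eg(y-S)$. The level-crossing identity [1] states that $g$ is absolutely continuous on $[0,\infty)$, with
$$-g'=\lambda(\varphi-g).\tag{1}$$

We also have
$$1\le\varphi/g\le U.\tag{2}$$
Indeed, with probability $1/U$, exactly two tasks arrived during the last $d$ time units and the first had size at least $d$. On that event, the workload is at least the workload $d$ time units ago plus the size of the second task. This sum has tail $\varphi$.

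The next lemma is an analogue of Gaussian hypercontractivity for these tail events.

**Lemma 6.** *In the Bernoulli model, with $a=1/(1+pU^2)$,*
$$\mathbb P(T_1>x,\,T_2>x)\le\varphi(x)^{2a}.$$

*Proof.* For $i=1,2$, let $Y_i(t)$ be $y_i+t$ minus the work brought to server $i$ during the last $t$ time units. Freeze $Y_i$ when it first becomes negative. This happens if and only if $W_i>y_i$.

Consider $H(y_1,y_2)=g(y_1)^ag(y_2)^a$. Put
$$r_i=\varphi(y_i)/g(y_i),\qquad z_i=\mathbb E\bigl[(g(y_i-S)/g(y_i))^a\bigr].$$
Both equal $1$ for a frozen coordinate. By (1), the generator $\mathcal L$ of $(Y_1,Y_2)$ satisfies
$$\frac{\mathcal LH}{\lambda H}=\sum_{i=1}^2\bigl(z_i-1-a(r_i-1)\bigr)+p(z_1-1)(z_2-1).$$
Jensen's inequality, Taylor's formula and (2) give
$$1\le z_i\le r_i^a\le1+a(r_i-1)-\frac{a(1-a)}{2U^2}(r_i-1)^2 .$$
Since $a(1-a)/U^2=pa^2$, we obtain
$$\frac{\mathcal LH}{\lambda H}\le-\frac{pa^2}2(r_1-r_2)^2\le0 .$$

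Thus $H(Y(t))$ is a bounded supermartingale. It equals $1$ once both coordinates are frozen, so
$$\mathbb P(W_1>y_1,W_2>y_2)\le g(y_1)^ag(y_2)^a.$$
Now set $y_i=x-S_{i0}$, take expectations, and apply Jensen's inequality. ∎

**Proof of Theorem 3.** Given the $S_{i0}$, the events $\{T_i\le x\}$ are decreasing in the marked Poisson process of jobs. Decreasing events are positively correlated by the Harris–FKG inequality [9, Theorem 20.4]. This gives the lower bound, which is due to [16].

For the upper bound, let $f=\mathbb P(T_1>x\mid(A_j))$ and $\varphi=\varphi(x)=\mathbb Ef$. Lemma 6 says that $\mathbb Ef^2\le\varphi^{2-\varepsilon}$, where $\varepsilon=2(1-a)\le2pU^2$.

The indicators of a uniform $k$-subset are negatively associated, and independent unions of negatively associated families are negatively associated [8]. Given $(A_j)$, the events $\{T_i\le x\}$ are decreasing in disjoint sets of such variables. Hence, in the original model,
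$$\mathbb P(T\le x)\le\mathbb E(1-f)^k .$$

The second derivative of $z\mapsto(1-z)^k$ is nonincreasing on $[0,1]$. Its first-order Taylor remainder at $\varphi$, divided by $(z-\varphi)^2$, is therefore largest at $z=0$. At $z=0$ the remainder is $\mathbb P(\mathrm{Bin}(k,\varphi)\ge2)\le\min(1,k^2\varphi^2)$. It follows that
$$\mathbb P(T\le x)-(1-\varphi)^k\le\min(1,k^2\varphi^2)\,(\varphi^{-\varepsilon}-1).$$

We may assume $4U^2pL<1$, so that $\varepsilon L<1/2$ and $\varepsilon<1$. If $\varphi\ge1/k$, the right side is at most $k^\varepsilon-1$. If $\varphi=z/k$ with $z<1$, it equals
$$z^{2-\varepsilon}(k^\varepsilon-1)+z^{2-\varepsilon}(1-z^\varepsilon)\le k^\varepsilon-1+\varepsilon/e .$$
In both cases it is at most $2\varepsilon L\le4U^2pL$. ∎

**Proof of Proposition 5.** Call a job *shared* if it visits at least two of the servers $1,\dots,k$. Deleting the shared jobs leaves independent workloads $W_i^-$.

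Each task at server $i$ belongs to a shared job independently, with probability at most $k^2/n$. We have $W_i=W_i^-$ unless such a task has arrived during the current busy period. The number of arrivals so far in that busy period has finite mean, because $\mathbb ES^2<\infty$. Thus $\mathbb P(W_i\ne W_i^-)\le Ck^2/n$. Both laws in the proposition are therefore within $Ck^3/n$ of the law of $(W_i^-)_{i\le k}$.

Now suppose $\mathbb P(S=a)>0$ for some $a>0$, and put $p'=(k-1)/(n-1)$. For $i<j\le k$, let $E_{ij}$ be the following event:

* servers $i$ and $j$ were both empty $a/2$ time units ago;
* since then, exactly one job has visited either of them;
* that job brought a task of size $a$ to both.

By Harris–FKG, $\mathbb P(E_{ij})\ge c(1-\rho)^2p'$. Two distinct events of this kind occur together with probability at most $Cp'^2$, since this requires either two jobs that visit prescribed pairs or one job that visits three prescribed servers.

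By the second moment method, some $E_{ij}$ occurs with probability at least $c\min(1,k^2p')$. On $E_{ij}$ we have $W_i=W_j>0$. By (1), this has probability zero under the product law. ∎

## 3. Preparations for Theorems 1 and 2

Assume (C) and (A) from now on. We may take $k$ large, because all terms in Theorem 1 are bounded when $k$ is bounded.

### 3.1 The case $p<L^{-2}$

Here arrivals are Poisson. The Cramér–Lundberg theorem [1] gives
$$g(x)\sim\frac{1-\rho}{v_0}e^{-\gamma_0x},\qquad\varphi(x)\sim\kappa e^{-\gamma_0x}.\tag{3}$$
Hence $\gamma_0\widehat T-\log(\kappa k)\Rightarrow\Gamma$ and $\mathbb E\widehat T=L/\gamma_0+O(1)$.

Since $(\gamma_p-\gamma_0)L\to0$ and $\sigma\to0$, Theorem 2 follows from Theorem 3. Theorem 3 also gives
$$0\le\mathbb E\widehat T-\mathbb ET\le CpL^2+\int_{L/\gamma_0}^\infty k\varphi(x)\,dx\le C,$$
which proves Theorem 1 in this case.

**In the remaining proofs of Theorems 1 and 2, $p\ge L^{-2}$.** We drop the subscript $p$ from $K,\gamma,v,s$. An event is *negligible* if its probability is $O(L^{-r})$ for every $r$. A random variable is *tame* if each of its moments is bounded uniformly in $k$ and $n$.

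### 3.2 Separating services from arrivals

For $t\in h\mathbb N_0$, put
$$Z_i(t)=S_{i0}+\sum_{1\le j\le t/h}B_{ij}S_{ij}-t,\qquad Z^*(t)=\max_{i\le k}Z_i(t),\qquad D(t)=h\sum_{1\le j\le t/h}(1-A_j).$$
Then
$$T=\sup_t\bigl(Z^*(t)+D(t)\bigr),$$
and the processes $Z^*$ and $D$ are independent.

Let $t_*$ be a grid point nearest to $L/(\gamma v)$, and put
$$\beta=\frac{v^3}{s^2L},\qquad X(u)=D(t_*+u)-D(t_*).$$
Extend $X$ to a random walk on all of $h\mathbb Z$ using additional independent steps. The Marcinkiewicz–Zygmund and Doob inequalities, summed over dyadic ranges of $u$, show that for any choice of $z>0$,
$$\frac1{\sqrt{hz}}\sup_u\frac{|X(u)|}{1+|u|/z}\quad\text{is tame.}\tag{4}$$
The same holds for $D$. It holds more generally for any walk whose steps are $h$ times copies of a fixed centred variable with all moments finite.

Put
$$\theta_u=\gamma-\frac{\gamma v^2u}{s^2L},\qquad b(\theta,u)=\frac{L+(t_*+u)K(\theta)}\theta .$$
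Fix $\delta_0>0$ so small that the following hold for $|u|\le\delta_0L$, uniformly in $p$: we have $t_*+u\asymp L$, the parameter $\theta_u$ stays in a compact set of positive numbers in the interior of the domain of $M$, and $K'(\theta_u),K''(\theta_u)\asymp1$. For $|u'|\le\delta_0L$, Taylor expansion at $\gamma$ gives
$$b(\theta_{u'},u)=\frac L\gamma+\frac{\beta u'^2}2-\beta uu'+O\Bigl(1+\frac{u'^2(|u|+|u'|)}{L^2}\Bigr).\tag{5}$$

**Lemma 7 (localization).** *In both models, $\|T\|_2\le CL$. For each sufficiently small fixed $\delta>0$ there is $c_\delta>0$ such that, outside a negligible event,*
$$Z^*(t)+|D(t)|\le L/\gamma-c_\delta L\qquad\text{whenever }|t-t_*|\ge\delta L .$$

*Proof.* The process $e^{\theta Z_i(t)-tK(\theta)}$ is a martingale with mean $M(\theta)$. The maximal inequality and a union bound over $i$ give
$$\mathbb P\bigl(Z^*(t_*+u)>b(\theta,u)+y/\theta\text{ for some }u\bigr)\le M(\theta)e^{-y}.\tag{6}$$
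Apply this with $\theta=\theta_{\pm\delta L}$ and $y=\sqrt L$. By (5), $b(\theta_{\pm\delta L},u)\le L/\gamma-c\delta|u|$ when $\pm u\ge\delta L$. By (4), $|D(t)|\le L^{-1/4}(L+t)$ for all $t$, outside a negligible event. This proves the second claim.

For the first claim, use (6) with $\theta=\theta_{\delta_0L}$, for which $K(\theta)\le-c$. It gives $\|\sup_t(Z^*(t)+ct)\|_2\le CL$ for some $c>0$. Also $\mathbb Ee^{\theta D(t)}\le e^{C\theta^2t}$ for small $\theta>0$, so $\sup_t(D(t)-ct)$ has a uniformly exponential tail. ∎

### 3.3 Block maxima

Define
$$q=\max(1,p\sqrt L),\qquad w=q^{1/3}\sqrt L,\qquad x_0=(L-\log q)/\gamma .$$
The maximizing time will lie within distance of order $w$ from $t_*$. We divide time into blocks on which $D$ varies by $O(1)$.

The block length $\ell$ is a multiple of $h$ in $[\ell_0\sqrt L/q,\,2\ell_0\sqrt L/q]$. Here $\ell_0\ge\max(1,1/\lambda)$ is a large constant, fixed in the next proof. We have $\ell\ge\ell_0$ and
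$$\sqrt L\le w\le L^{2/3},\quad \frac{\ell w}L\asymp q^{-2/3},\quad\frac\ell w\asymp q^{-4/3},\quad\sqrt{hw}\le C\beta w^2,\quad h\ell\le C.\tag{7}$$
If $q>1$, then $h\ell\asymp1$.

For $u\in\ell\mathbb Z$, let $I_u=[u,u+\ell]\cap h\mathbb Z$. When $|u|\le\delta_0L$, put
$$H_u=\max_{r\in I_u}Z^*(t_*+r),\qquad\eta_u=H_u-x_0+\beta u^2/2 .$$
Write $\langle u\rangle=1+|u|/w$ and $\omega(u)=|u|^3/L^2+|u|/w$. Then $\omega(u)\le\langle u\rangle^3$.

**Lemma 8.** *In the Bernoulli model there is a constant $C_1$ such that:*

1. $\mathbb P(\eta_u>C_1\omega(u)+y)\le Ce^{-cy}$ *for $|u|\le\delta_0L$ and $y\ge0$;*
2. $\mathbb P(\eta_u<-C_1\omega(u)-y)\le\exp(-ce^{cy})$ *for $|u|\le L^{3/4}$ and $0\le y\le\sqrt L$.*

*In particular, $\mathbb E\eta_u\ge-C\langle u\rangle^3$ for $|u|\le L^{3/4}$.*

*Proof.* Write $Z=Z_1$, $t=t_*+u$, $\theta=\theta_u$ and $b=b(\theta,u)$. We have $|K(\theta)|+|\theta-\gamma|\le C|u|/L$ and $\ell+\log q\le CL/w$. So (5) gives
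$$b-\frac{\log q\pm\ell|K(\theta)|}{\theta}=x_0-\frac{\beta u^2}2+O(1+\omega(u)).\tag{8}$$

Let $\mathbb P_\theta$ be the law of $Z$ tilted by the martingale $e^{\theta Z(t)-tK(\theta)}/M(\theta)$. Under $\mathbb P_\theta$, the steps are i.i.d. with mean $hK'(\theta)$, variance $hK''(\theta)$ and third absolute moment $O(h)$. This has two consequences.

* By Berry–Esseen, the distribution function of $Z(t)$ is within $C/\sqrt L$ of a normal one with mean $tK'(\theta)+O(1)$ and variance of order $L$.
* The mean overshoot over any level above the starting point is $O(1)$. This follows from Lorden's inequality [10], which bounds it by $\mathbb E(\xi^+)^2/\mathbb E\xi$ for i.i.d. steps $\xi$ with positive mean.

*Upper bound.* Every unit interval has probability at most $C/\sqrt L$ for $Z(t)$ under $\mathbb P_\theta$. Undoing the tilt gives
$$\mathbb P(Z(t)>x)\le CL^{-1/2}e^{tK(\theta)-\theta x}\qquad\text{for all real }x.$$

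Let $Y=\max_{0\le r\le\ell}(Z(t+r)-Z(t))$, which is independent of $Z(t)$. Cut the block into $O(\ell)$ pieces of bounded length. Within each piece, the increase of $Z$ is at most the work arriving in that piece. Hence $\mathbb Ee^{\theta Y}\le C\ell e^{\ell|K(\theta)|}$. Conditioning on $Y$ and summing over the $k$ servers yields
$$\mathbb P(H_u>x)\le Cq^{-1}e^{\theta(b-x)+\ell|K(\theta)|}.$$
Together with (8), this proves part 1.

*Lower bound.* Let $x=x_0-\beta u^2/2-C_1\omega(u)-y$. Since $tK'(\theta)=L/\gamma+O(1+u^2/L)$, we have $|x-tK'(\theta)|\le C\sqrt L$. For large $L$, this constant $C$ does not depend on $\ell_0$. Therefore
$$\mathbb P_\theta\bigl(x-\tfrac12\ell K'(\theta)<Z(t)\le x\bigr)\ge c\min(\ell/\sqrt L,1)-C/\sqrt L\ge c'/q$$
if $\ell_0$ is large enough.

Start from any value in this interval. If $\ell_0$ is large enough, Chebyshev's inequality shows that the walk exceeds $x$ within time $\ell$ with probability at least $3/4$. By Lorden's inequality, the overshoot is at most a constant with probability at least $3/4$. Both events occur with probability at least $1/2$. Undoing the tilt at the passage time gives
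$$k\,\mathbb P\Bigl(\max_{0\le r\le\ell}Z(t+r)>x\Bigr)\ge cq^{-1}e^{\theta(b-x)-\ell|K(\theta)|}.$$
The $Z_i$ are independent, so part 2 follows from (8).

The last assertion follows from part 2 and the deterministic bound $\eta_u\ge-CL$. ∎

### 3.4 Reduction to the Bernoulli model

**Lemma 9.** *The two models can be coupled so that their job delays agree outside a negligible event.*

*Proof.* Use the same $A_j$ and $S_{ij}$ in both models. For each job $j$, draw a uniform ordering of the servers and an independent $N_j\sim\mathrm{Bin}(n,p)$. The original model uses the first $k$ servers, and the Bernoulli model uses the first $N_j$.

Restrict both suprema to $m\le J=2t_*/h=O(L^3)$. Select a maximizing server in the original model. Conditionally on that model and on $N_j$, this server loses its task from job $j$ in the other model with probability at most $(k-N_j)^+/k$. If it loses no task, the Bernoulli maximum is at least the original maximum.

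Symmetrically, a maximizing server of the Bernoulli model loses its task from job $j$ with conditional probability at most $(N_j-k)^+/k$. So the restricted maxima differ with probability at most
$$J\,\mathbb E|N_1-k|/k\le J/\sqrt k,$$
which is negligible.

By Lemma 8 with $u=0$ and by (4), the restricted Bernoulli maximum is at least $L/\gamma-L^{3/4}$ outside a negligible event. Lemma 7 then shows that the restriction changes neither delay, outside a negligible event. ∎

Since $\|T\|_2\le CL$, the means in the two models differ by $o(1)$. It therefore suffices to prove Theorems 1 and 2 in the Bernoulli model.

## 4. Proofs of Theorem 2 and Corollary 4

Let $T^\circ=\sup_tZ^*(t)$, which is independent of $D$. Fix a small $\delta>0$. By Lemmas 7 and 8, both $T$ and $T^\circ$ are attained within $\delta L$ of $t_*$ with probability tending to one. On that event,
$$|T-T^\circ-D(t_*)|\le\max_{|u|\le\delta L}|X(u)|.$$
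The right side has $L^2$-norm at most $C\sqrt{\delta pL}\le C\sqrt\delta\,\sigma$. Since $\delta$ is arbitrary,
$$\gamma T=\gamma T^\circ+\gamma D(t_*)+o_{\mathbb P}(\sigma).\tag{9}$$
The central limit theorem gives $\gamma D(t_*)/\sigma\Rightarrow\mathcal N$.

Let $\zeta(x)$ be the overshoot of $Z_1$ over $x$. Tilting by $\gamma$ gives
$$\mathbb P\Bigl(\sup_tZ_1(t)>x\Bigr)=\kappa_p(x)e^{-\gamma x},\qquad\kappa_p(x)=M(\gamma)\,\mathbb E_\gamma e^{-\gamma\zeta(x)}.$$
By Lorden's inequality, $\mathbb E_\gamma\zeta(x)\le C$ for $x\ge0$. Hence $\kappa_p(x)\asymp1$, and $\gamma T^\circ-L$ is tight.

We claim that
$$\kappa_p(x)\to\kappa\qquad\text{as }p\to0\text{ and }x\to\infty\text{ jointly.}\tag{10}$$
Let $\psi_p(y)$ be the mean of $e^{-\gamma\zeta(y)}$ for the tilted walk started at $0$. As $p\to0$, this walk converges in law to the $\gamma_0$-tilted M/G/1 net input process, a compound Poisson process with drift $-1$ between jumps.

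For each $y>0$, that process almost surely passes $y$ in finite time, and none of its jumps lands exactly at $y$. Hence $\psi_p(y_p)\to\psi_0(y)$ whenever $y_p\to y>0$. So $\psi_p\to\psi_0$ locally uniformly on $(0,\infty)$. Moreover, $\psi_0(y)=e^{\gamma_0y}g(y)\to(1-\rho)/v_0$ by (3), where $g$ is the M/G/1 workload tail.

For fixed $z$, the strong Markov property at the passage of $x-z$ gives
$$\kappa_p(x)=M(\gamma)\,\mathbb E_\gamma\psi_p\bigl(z-\zeta(x-z)\bigr).$$
The argument of $\psi_p$ lies in $[z/2,z]$ with probability at least $1-C/z$. Letting first $p\to0$ and $x\to\infty$, and then $z\to\infty$, proves (10).

It suffices to prove Theorem 2 along sequences on which $\sigma$ has a limit in $[0,\infty]$.

* If the limit is finite, then $p\to0$. By (10), $\gamma T^\circ-\log(\kappa k)\Rightarrow\Gamma$, and (9) gives the required limit.
* If the limit is infinite, then (9) and tightness show that both variables in the theorem, divided by $\sigma$, converge in law to $\mathcal N$.

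The limit laws are continuous, so the distribution functions converge uniformly. ∎

**Proof of Corollary 4.** The condition $k=o(n/\log n)$ is equivalent to $pL\to0$. It is sufficient by Theorem 3.

Since $M(\gamma_0)-1=\gamma_0/\lambda$, expanding $K_p$ in $p$ gives
$$\gamma_p=\gamma_0+\frac{p\gamma_0^2}{2\lambda v_0}+O(p^2).$$
If $pL\to c\in(0,\infty)$, Theorem 2 therefore gives the stated limit. That limit has larger variance than $\Gamma$, which is the corresponding limit for $\widehat T$.

If $pL\to\infty$, then $\sigma\to\infty$. The probability that $T$ lies in an interval of bounded length then tends to zero, whereas $\widehat T-L/\gamma_0$ is tight. Passing to subsequences proves necessity. ∎

## 5. Proof of Theorem 1

Put
$$V(u)=X(u)-\beta u^2/2,\qquad V^*=\max_{u\in h\mathbb Z}V(u)\ge0 .$$
We first compute $\mathbb EV^*$ and then show that $\mathbb ET=x_0+\mathbb EV^*+O(1)$.

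By (4) with $z=w$, and by (7), there is a function $R\ge w$ of the walk $X$ such that $R/w$ is tame and
$$|X(r)|\le\beta u^2/8\qquad\text{whenever }|u|\ge R\text{ and }|r-u|\le\ell.\tag{11}$$
In particular, $V^*$ is attained in $[-R,R]$.

### 5.1 The mean of $V^*$

A uniform strong approximation by Brownian motion would leave an error of order $\log L$, which is the size of the third term in Theorem 1. We avoid this loss by using the fact that the steps of $X$ are bounded above.

**Lemma 10.** $\mathbb EV^*=\mathfrak m\,(h^2\nu^4/\beta)^{1/3}+O(1)$.

*Proof.* Skorokhod's embedding realizes $1-A_1$ as a standard Brownian motion stopped on leaving an independent random interval. The upper endpoint of this interval is at most $1$. The stopping time has mean $\nu^2$ and, by the Burkholder–Davis–Gundy inequalities, finite moments of all orders.

After rescaling, we obtain a stopped piece of Brownian motion with variance $h\nu^2$ per unit time. It has mean duration $h$ and displacement distributed as $h(1-A_1)$. It never rises more than $h$ above its starting point.

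Concatenate independent such pieces, indexed by $u\in h\mathbb Z$. Bias the law of piece $0$ by its duration, and place the time origin uniformly within that piece. Call the resulting path $\mathcal W$, normalized by $\mathcal W(0)=0$, and let $\tau_u$ be the starting time of piece $u$.

This is the stationary version of a marked renewal process, so $\mathcal W$ has stationary increments. After time $\tau_h$, its increments form a Brownian motion independent of $\tau_h$. Shifting the origin to $+\infty$ shows that $\mathcal W$ is a two-sided Brownian motion with variance $h\nu^2$ per unit time. By scaling,
$$V^{\mathcal W}=\max_r\bigl(\mathcal W(r)-\beta r^2/2\bigr)\quad\text{has mean}\quad\mathfrak m(h^2\nu^4/\beta)^{1/3}.$$
Its maximizer $\hat r$ has scale $(pL^2)^{1/3}\le w$, so $\hat r/w$ is tame.

Realize $X$ using the displacements of the pieces, with that of piece $0$ replaced by an independent unbiased copy. This replacement and the position of the origin contribute only tame errors. Apply (4) to the centred durations. We obtain a tame $\Theta\ge1$ such that, for all $u$ and all $r\in[\tau_u,\tau_{u+h}]$,
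$$|X(u)-\mathcal W(\tau_u)|\le\Theta,\qquad\mathcal W(r)\le X(u)+\Theta,\qquad|r-u|\le\Theta\sqrt w\,\langle u\rangle .$$
Since $w^{3/2}\le L$, the last inequality gives $\beta|r^2-u^2|\le C\Theta^2\langle u\rangle^2$.

First take $u$ to be a maximizer of $V$, and $r=\tau_u$. This gives
$$V^*\le V^{\mathcal W}+C\Theta^2\langle R\rangle^2.$$
Next take $r=\hat r$, and let $u$ index a piece containing it. Outside the negligible event $\{\Theta>\sqrt w/2\}$ we have $|u|\le2|\hat r|+w$, and hence
$$V^{\mathcal W}\le V^*+C\Theta^2\langle\hat r\rangle^2.$$
Take expectations, using Cauchy–Schwarz on the negligible event. ∎

### 5.2 Few blocks are nearly maximal

For $u\in\ell\mathbb Z$, let $\Omega_u=\max_{r\in I_u}|X(r)-X(u)|$. Since $h\ell\le C$, this variable has a uniformly exponential tail. Fix $a>0$ so small that $\mathbb Ee^{3a\Omega_u}\le C$ and, by Lemma 8, $\mathbb Ee^{a(\eta_u-C_1\omega(u))}\le C$.

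**Lemma 11.** *The variable*
$$\Phi=\sum_{u\in\ell\mathbb Z}\langle u\rangle^{-4}\exp\bigl(a(2\Omega_u+V(u)-V^*)\bigr)$$
*satisfies $\mathbb E\Phi\le C$.*

*Proof.* Fix $u$. Let $N=\lceil w/\ell\rceil$ and $\mu=C_2\langle u\rangle q^{-2/3}$. By (7), we can choose the constant $C_2\ge1$ so that $\beta r^2/2$ changes by at most $\mu$ across each block within $N+1$ blocks of $u$.

By (7), $\mu^2\asymp\langle u\rangle^2\ell/w$. Also $\sum_{u\in\ell\mathbb Z}\langle u\rangle^{-2}\ell/w\le C$. So it suffices to prove
$$\mathbb E\exp\bigl(a(2\Omega_u+V(u)-V^*)\bigr)\le C\mu^2.\tag{12}$$
This is immediate if $\mu\ge1$. Assume $\mu<1$. Then $q>1$, and so $h\ell\asymp1$.

Define
$$Q^-=\max_{0\le j\le N}\bigl(X(u-j\ell)-X(u)-\mu j\bigr),$$
$$Q^+=\max_{0\le j\le N}\bigl(X(u+\ell+j\ell)-X(u+\ell)-\mu j\bigr).$$
The variables $Q^-,Q^+,\Omega_u$ are independent. The difference $V^*-V(u)$ is at least $Q^-$ and at least $Q^+-\Omega_u-1$, so it is at least their average. Thus (12) follows once we show, with $\alpha=a/2$, that
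$$\mathbb Ee^{-\alpha Q^\pm}\le C\mu.\tag{13}$$

Let $\xi$ be distributed as $\pm X(\ell)$. It is centred, with variance of order one and bounded fourth moment, so $\mathbb E\xi^+\ge c$. Let $Q_j$ be the maximum up to step $j$ of a walk started at $0$ with steps distributed as $\xi-\mu$. Then $Q_N$ has the law of $Q^\pm$. Also $Q_{j+1}$ has the law of $(Q_j+\xi-\mu)^+$, with $\xi$ independent of $Q_j$.

The function $G(x)=e^{-\alpha x^+}-1+\alpha x^+$ is convex and $\alpha$-Lipschitz. For $x\ge0$, the quantity $G(x+\xi)-G(x)-G'(x)\xi$ is nonnegative, and it equals $e^{-\alpha x}G(\xi)$ when $\xi>0$. Since $\mathbb EG(\xi^+)\ge G(\mathbb E\xi^+)\ge c$, we obtain
$$\mathbb EG(Q_{j+1})-\mathbb EG(Q_j)\ge c\,\mathbb Ee^{-\alpha Q_j}-\alpha\mu .$$
Sum over $j<N$, using $Q_j\le Q_N$ and $\mathbb EG(Q_N)\le\alpha\,\mathbb EQ_N\le C\sqrt N$. This gives
$$\mathbb Ee^{-\alpha Q_N}\le C(\mu+N^{-1/2})\le C\mu,$$
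which is (13). ∎

### 5.3 Conclusion

Fix $\delta\le\delta_0/2$ small enough for Lemma 7, and so small that
$$C_1\omega(u)\le\beta u^2/8+C\qquad\text{for }|u|\le2\delta L.\tag{14}$$
Let $\widetilde T$ be the maximum of $Z^*(t_*+r)+X(r)$ over the blocks $I_u$ with $|u|\le2\delta L$. By Lemmas 7 and 8 and by (4), $T=D(t_*)+\widetilde T$ outside a negligible event. All three variables have $L^2$-norm $O(L)$, and $\mathbb ED(t_*)=0$. Hence
$$\mathbb ET=\mathbb E\widetilde T+o(1).$$

*Upper bound.* Put
$$Y_u=C_1\omega(u)+\max_{I_u}X-\beta u^2/2-V^*.$$
Then $\widetilde T-x_0-V^*\le\max_u\bigl(\eta_u-C_1\omega(u)+Y_u\bigr)$. The family $(\eta_u)$ is independent of $X$, so Jensen's inequality gives
$$\mathbb E[\widetilde T-x_0-V^*\mid X]\le C+\frac1a\log\sum_{u\in\ell\mathbb Z,\ |u|\le2\delta L}e^{aY_u}.$$

The terms with $|u|\le R$ sum to at most $e^{C\langle R\rangle^3}\Phi$. For $|u|>R$, (11) and (14) give $Y_u\le C-\beta u^2/4$. Since $R\ge w$, these terms sum to at most $Cq\exp(-cq^{2/3})\le C$. By Lemma 11,
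$$\mathbb E\widetilde T-x_0-\mathbb EV^*\le C\,\mathbb E\langle R\rangle^3+C\,\mathbb E\log(1+\Phi)\le C.$$

*Lower bound.* Let $I_{\hat u}$ be the first block containing a maximizer of $V$. Then $\hat u$ is a function of $X$, $\hat u/w$ is tame, and by (7),
$$V^*\le V(\hat u)+\Omega_{\hat u}+C\langle\hat u\rangle .$$
Keeping only the term $u=\hat u$ in $\Phi$ now gives $\Omega_{\hat u}\le a^{-1}\log\Phi+C\langle\hat u\rangle$. Hence $\mathbb E\Omega_{\hat u}\le C$ by Lemma 11.

The event $\{|\hat u|>L^{3/4}\}$ is negligible, because $w\le L^{2/3}$. Outside it,
$$\widetilde T\ge H_{\hat u}+X(\hat u)-\Omega_{\hat u}\ge x_0+V^*+\eta_{\hat u}-2\Omega_{\hat u}-C\langle\hat u\rangle ,$$
and Lemma 8 gives $\mathbb E[\eta_{\hat u}\mid X]\ge-C\langle\hat u\rangle^3$. Taking expectations, with Cauchy–Schwarz on the negligible event, yields
$$\mathbb E\widetilde T\ge x_0+\mathbb EV^*-C.$$

The two bounds and Lemma 10 give
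$$\mathbb ET=\frac{L-\log q}{\gamma}+\mathfrak m\Bigl(\frac{h^2\nu^4s^2L}{v^3}\Bigr)^{1/3}+O(1).$$
Since $h=p/\lambda$ and $\log q=\frac12\log(1+p^2L)+O(1)$, this is Theorem 1. ∎

**Scope.** Theorems 1 and 2 concern a fixed load $\rho<1$, and the bounded term in Theorem 1 is not identified. For task sizes with a density, the total variation threshold may be larger than $n^{1/3}$.

## References

1. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
2. F. Baccelli, A. M. Makowski, A. Shwartz, The fork-join queue and related systems with synchronization constraints: stochastic ordering and computable bounds, *Adv. Appl. Probab.* 21 (1989).
3. H. E. Daniels, T. H. R. Skyrme, The maximum of a random walk whose mean path has a maximum, *Adv. Appl. Probab.* 17 (1985).
4. L. Flatto, S. Hahn, Two parallel queues created by arrivals with two demands I, *SIAM J. Appl. Math.* 44 (1984).
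5. P. Groeneboom, Brownian motion with a parabolic drift and Airy functions, *Probab. Theory Related Fields* 81 (1989).
6. S. Janson, G. Louchard, A. Martin-Löf, The maximum of Brownian motion with parabolic drift, arXiv:1002.0497.
7. L. Ji, X. Peng, On the maxima of suprema of dependent Gaussian models, arXiv:2211.04156.
8. K. Joag-Dev, F. Proschan, Negative association of random variables with applications, *Ann. Statist.* 11 (1983).
9. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
10. G. Lorden, On excess over the boundary, *Ann. Math. Statist.* 41 (1970).
11. M. S. Meijer, D. Schol, W. van Jaarsveld, M. Vlasiou, B. Zwart, Optimization of inventory and capacity in large-scale assembly systems using extreme-value theory, arXiv:2105.09189.
12. Y. Mittal, D. Ylvisaker, Limit distributions for the maxima of stationary Gaussian processes, *Stochastic Process. Appl.* 3 (1975).
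13. R. Nelson, A. N. Tantawi, Approximate analysis of fork/join synchronization in parallel queues, *IEEE Trans. Comput.* 37 (1988).
14. D. Schol, M. Vlasiou, B. Zwart, Large fork-join queues with nearly deterministic arrival and service times, arXiv:1912.11661.
15. D. Schol, M. Vlasiou, B. Zwart, Extreme values for the waiting time in large fork-join queues, arXiv:2309.08373.
16. W. Wang, M. Harchol-Balter, H. Jiang, A. Scheller-Wolf, R. Srikant, Delay asymptotics and bounds for multitask parallel jobs, *Queueing Systems* 91 (2019); arXiv:1710.00296.
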